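\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Deterministic approximation of volumes and linear extensions in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomized algorithms approximate the volume of a convex polytope in polynomial time, but deterministic schemes are known only in special cases. For the relaxed independent set polytope of a graph of bounded degree, they have required every coordinate to be truncated just above $1/2$, where the polytope is nearly a cube.

We give a deterministic fully polynomial approximation scheme without any truncation, for every bound on the degree. The main estimate adapts a telescoping argument of Parisi and W\"astlund for mean field matching. An extension of the method gives such a scheme for the number of linear extensions of a poset in which each element is comparable to a bounded number of others.
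\end{abstract}

\section{Introduction}
Gamarnik and Smedira \cite{GS} and Bencs and Regts \cite{BR} found deterministic algorithms for the volume of a truncated relaxation of the independent set polytope. Their work left open the volume of the untruncated polytope. We settle this problem for every bound on the degree, by carrying an argument of Parisi and W\"astlund \cite{PW} from the mean field model over to graphs with cycles. We then solve the corresponding problem for linear extensions.

For a graph $G=(V,E)$ on $n$ vertices and $1/2\le\theta\le1$, the polytope in question is
$$P_\theta(G)=\{x\in[0,\theta]^V:\ x_u+x_w\le 1\text{ for all }uw\in E\}.$$
It is a cube when $\theta=1/2$. When $\theta=1$ it is the usual linear relaxation of the independent set problem.

A linear extension of a poset $P$ on $n$ elements is a total order consistent with $P$. Their number $e(P)$ is $n!$ times the volume of the set of order-preserving maps $P\to[0,1]$, see \cite{St}. By the degree of a poset we mean the maximum degree of its comparability graph.

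An \emph{approximation scheme} will mean a deterministic algorithm that computes a quantity within a factor $1\pm\epsilon$, in time polynomial in $1/\epsilon$ and the size of the input. Throughout, $\Delta\ge2$ is fixed and all graphs and posets have degree at most $\Delta$. Theorem~\ref{T:volume} gives an approximation scheme for $\vol P_\theta(G)$ for all $\theta$, and Theorem~\ref{T:linext} gives one for $e(P)$. The exponents in the running times grow very fast with $\Delta$, and we make no claim about unbounded degree.

\subsection{Earlier algorithms}
Both quantities can be approximated by the randomized algorithm of Dyer, Frieze and Kannan \cite{DFK}. No deterministic algorithm can do the same for a general convex body given by an oracle \cite{BF}, so the structure of the constraints has to be used.

The algorithm of \cite{GS} runs in quasi-polynomial time and applies for $\theta\le 1/2+c/\Delta^2$. In \cite{BR} this was improved to polynomial time and $\theta\le1/2+c/\Delta$, which is the best result we know of. Guo and N \cite{GN} treat hypergraph matching polytopes under a similar truncation.

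Exact computation of $e(P)$ is \#P-complete \cite{BW}, even for posets of height two \cite{DP}. Graph entropy gives a deterministic approximation within a factor exponential in $n$ \cite{KK}. We know of no earlier approximation scheme for posets of degree at most $\Delta$, even in height two.

\subsection{The method and its sources}
Parisi and W\"astlund study the recursion
\begin{equation}\label{valuation}
f(v)=\min(\lambda/2,\ l_i-f(v_i))
\end{equation}
on a random tree, where the $v_i$ are the children of $v$ and the $l_i$ are edge lengths. The associated cavity equation has a first integral. They use it to bound the effect of the boundary at depth $k$ by the decrement of a bounded monotone quantity. The sum over $k$ then telescopes, and the effect is $O(1/k)$. A first integral was also used by Gamarnik and Ramanan \cite{GR} to study $P_1(G)$ on regular trees.

In $P_\theta(G)$, the largest value available to a coordinate is given by the right hand side of \eqref{valuation}, with unit lengths and with $\theta$ in place of $\lambda/2$. On a graph with cycles there is no cavity equation, but the property behind the first integral survives. A small shift of the inputs is passed on at its full size, except when the constant term attains the minimum. We turn this into a conservation law for the total gradient of a function, and telescope as in \cite{PW}. The resulting inequality resembles the asymmetric covariance bounds of \cite{CCL}, and following gradients along a dynamics goes back to Helffer and Sj\"ostrand \cite{HS}.

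From this estimate we deduce that a certain polynomial has no zeros near $[0,1]$. The induction is in the spirit of Dobrushin and Shlosman \cite{DS}. The idea that a bounded total influence suffices for deterministic counting is due to Chen, Feng, Guo, Zhang and Zou \cite{CFGZZ}, for finite spin spaces. The last step is Barvinok's interpolation method \cite{B}, in the form developed by Patel and Regts \cite{PR}.

\section{The telescoping estimate}\label{S:telescope}
\subsection{Caps and weights}
We need a class of polytopes that is closed under fixing coordinates. For \emph{caps} $b\in(0,1]^V$, let $P(G,b)$ be the open polytope given by $0<x_u<b_u$ for $u\in V$ and $x_u+x_w<1$ for $uw\in E$. For complex $z$, let $\rho_z(y)=1$ if $y\le1/2$ and $\rho_z(y)=z$ if $y>1/2$, and put
$$Z_z(G,b)=\int_{P(G,b)}\prod_{u\in V}\rho_z(x_u)\,dx.$$
This is a polynomial in $z$, and its value at $z=1$ is the volume. For the empty graph we put $Z_z=1$.

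In this section we fix $0<t\le1$ and write $\rho=\rho_t$ and $F(y)=\int_0^y\rho$. Let $E_G$, or simply $E$, denote expectation under the density proportional to $\prod\rho(x_u)$ on $P(G,b)$. Given the other coordinates, $x_w$ has density $\rho/F(\ell_w)$ on $(0,\ell_w)$, where
\begin{equation}\label{ell}
\ell_w=\min\Bigl(b_w,\ \min_{u\sim w}(1-x_u)\Bigr).
\end{equation}
We write $E_w$ for the corresponding conditional expectation.

\subsection{Resampling a coordinate}
The \emph{total gradient} of a real Lipschitz function $g$ on $P(G,b)$ is
$$\Gamma(g)=E\sum_{u\in V}|\partial_ug|.$$
When $x_w$ is averaged out, part of the gradient at $w$ moves to a neighbor and the rest is lost. The loss pays for the change in $g$.

\begin{Prop}\label{P:step}
If $g$ is Lipschitz, then so is $E_wg$, and
$$E|g-E_wg|\le\frac2t\bigl(\Gamma(g)-\Gamma(E_wg)\bigr).$$
\end{Prop}

\begin{proof}
Write $\ell=\ell_w$ and $U(y)=F(y)/F(\ell)$, and let $g(y)$ be the value of $g$ at $x_w=y$ with the other coordinates fixed. Then $E_wg=\int_0^1g\bigl(F^{-1}(sF(\ell))\bigr)\,ds$, which is Lipschitz.

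Differentiating $E_wg=F(\ell)^{-1}\int_0^\ell g\rho$ gives, for $u\ne w$ and almost everywhere,
$$\partial_uE_wg=E_w\partial_ug+\partial_u\ell\cdot\frac{\rho(\ell)}{F(\ell)}\bigl(g(\ell)-E_wg\bigr).$$
By partial integration, $g(\ell)-E_wg=\int_0^\ell g'U$. By \eqref{ell}, $\sum_u|\partial_u\ell|\le1$ almost everywhere. Since $\partial_wE_wg=0$, we obtain
$$\sum_u|\partial_uE_wg|\le E_w\sum_{u\ne w}|\partial_ug|+\frac{\rho(\ell)}{F(\ell)}\int_0^\ell|g'|\,U.$$
We also have $E_w|\partial_wg|=F(\ell)^{-1}\int_0^\ell|g'|\rho$. Therefore
$$\Gamma(g)-\Gamma(E_wg)\ge E\,\frac1{F(\ell)}\int_0^\ell|g'|\bigl(\rho-\rho(\ell)U\bigr)\ge t\,E\int_0^\ell|g'|(1-U),$$
because $\rho(y)\ge\rho(\ell)\ge t$ for $y<\ell$, and $F(\ell)\le1$.

Now let $Y$ and $Y'$ be independent with distribution function $U$. A point $y$ lies between them with probability $2U(y)(1-U(y))$. Hence
$$E_w|g-E_wg|\le E_w|g(Y)-g(Y')|\le2\int_0^\ell|g'|(1-U),$$
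and the claim follows.
\end{proof}

\subsection{The influence of a vertex}
For a complex function $\psi$, let $\osc_w\psi$ be the supremum of $|\psi(x)-\psi(x')|$ over points $x,x'$ of the polytope that differ only at $w$. When a vertex is deleted, the others keep their caps.

\begin{Thm}\label{T:influence}
Let $K=16\Delta(\Delta+1)$. For all $G$, $b$, $t$ and $v\in V$ there are numbers $q_w\ge0$, $w\ne v$, with $\sum_wq_w\le K$, such that
$$|E_G\psi-E_{G-v}\psi|\le\sum_{w\ne v}q_w\osc_w\psi$$
for every bounded measurable $\psi$ on $P(G-v,b)$.
\end{Thm}

\begin{proof}
Here $E$, $E_w$ and $\Gamma$ refer to $G-v$. Integrating out $x_v$ shows that $E_G\psi=E(f\psi)$, where $f=F(\ell_v)/EF(\ell_v)$.

We first bound $\Gamma(f)$. Let $m=\min_{u\sim v}(1-x_u)$, with $m=1$ if $v$ is isolated. For $s\le1/2$, the conditional probability of $x_u>1-s$ given the other coordinates is at most $2ts$. Hence $\Pr(m<s)\le2\Delta ts$. With $\beta=\min(b_v,1/2)$ this gives
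$$\Gamma(F(\ell_v))\le E\bigl[\rho(m)1_{m<b_v}\bigr]\le2\Delta t\beta+t1_{b_v>1/2}\le2(\Delta+1)t\beta.$$
Taking $s=\beta/(2\Delta)$ we have $\Pr(m\ge s)\ge1/2$, so that $EF(\ell_v)\ge\beta/(4\Delta)$. Thus $\Gamma(f)\le Kt/2$.

Let $w_1,w_2,\dots$ run cyclically through the vertices of $G-v$. Put $g_0=f$ and $g_k=E_{w_k}g_{k-1}$. By Proposition~\ref{P:step}, the following sum telescopes:
\begin{equation}\label{telescope}
\sum_{k\ge1}E|g_{k-1}-g_k|\le\frac2t\,\Gamma(f)\le K.
\end{equation}
In particular $g_k$ converges in $L^1$. The limit is fixed by every $E_w$, so its distributional gradient vanishes. As the polytope is connected, the limit is the constant $Ef=1$.

Since $E_{w_k}(g_{k-1}-g_k)=0$, we have
$$E_G\psi-E\psi=\sum_{k\ge1}E\bigl[(g_{k-1}-g_k)\psi\bigr]=\sum_{k\ge1}E\bigl[(g_{k-1}-g_k)(\psi-E_{w_k}\psi)\bigr].$$
Now $|\psi-E_w\psi|\le\osc_w\psi$. We can therefore take $q_w$ to be the sum of the terms of \eqref{telescope} for which $w_k=w$.
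\end{proof}

\section{The volume}\label{S:volume}
\subsection{Absence of zeros}
We say that two nonzero complex numbers are \emph{$\eta$-close} if their ratio is $e^\zeta$ for some $\zeta$ with $|\zeta|\le\eta$.

\begin{Thm}\label{T:zeros}
There is a $\delta>0$, depending only on $\Delta$, such that $Z_z(G,b)\ne0$ for all $G$ and $b$ whenever $\dist(z,[0,1])<\delta$.
\end{Thm}

\begin{proof}
Put
$$r_0=24\Delta K,\qquad M=\Delta^{r_0+1},\qquad\eta=\frac1{20\Delta M},\qquad\delta=\frac\eta{64M}.$$
Choose $t\in(0,1]$ with $|z-t|\le\delta$, and let $R(G,b)=Z_z(G,b)/Z_t(G,b)$. We show by induction on $|V|$ that $R(G,b)$ is nonzero and $\eta$-close to $R(G-v,b)$, for all $b$ and $v$. For the empty graph, $R=1$. For a graph covered by the induction hypothesis, changing the cap at one vertex gives a $2\eta$-close value of $R$, as is seen by deleting that vertex.

Take $q_w$ from Theorem~\ref{T:influence}. For some $r$ with $1\le r\le r_0$, the sphere $S$ of radius $r$ around $v$ satisfies $\sum_{w\in S}q_w\le K/r_0$. Let $B$ be the ball of radius $r$ around $v$, so that $|B|\le M$, and let $H=G-B$. Fixing the coordinates in $B$ leaves $H$ with the caps
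$$b^x_u=\min\Bigl(b_u,\ \min_{w\in S,\,w\sim u}(1-x_w)\Bigr).$$
Define $\psi(x)=R(H,b^x)/R(H,b)$, which depends only on the coordinates in $S$. At most $\Delta M$ caps differ from $b$, so $|\psi-1|\le e^{1/10}-1<0.11$. One coordinate affects at most $\Delta$ caps, so $\osc_w\psi\le3\Delta\eta$. Theorem~\ref{T:influence} gives
\begin{equation}\label{main}
|E_G\psi-E_{G-v}\psi|\le3\Delta\eta K/r_0=\eta/8.
\end{equation}

Let $k(x)$ be the number of coordinates in $B$ that exceed $1/2$. Then
\begin{equation}\label{split}
\frac{R(G,b)}{R(H,b)}=\frac1{Z_t(G,b)}\int_{P(G[B],b)}z^{k(x)}\,Z_t(H,b^x)\,\psi(x)\,dx.
\end{equation}
With $t$ in place of $z$, the right hand side would be $E_G\psi$. To bound the difference, we use $|z^k-t^k|\le(t+\delta)^k-t^k$. Raising the weight from $t$ to $t+\delta$ at one vertex multiplies the partition function by at most $1+\delta$, since $\int_0^\ell\rho_{t+\delta}\le(1+\delta)\int_0^\ell\rho_t$ for $\ell\le1$. Therefore \eqref{split} differs from $E_G\psi$ by at most $2((1+\delta)^M-1)\le\eta/16$. In the same way, $R(G-v,b)/R(H,b)$ differs from $E_{G-v}\psi$ by at most $\eta/16$.

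The two ratios thus have modulus at least $3/4$, and by \eqref{main} they differ by at most $\eta/4$. Their quotient is within $\eta/3$ of $1$, which completes the induction.
\end{proof}

\subsection{Interpolation}
The next proposition is a version of the method of \cite{B,PR}. We include the proof, since we need it for two different polynomials. We use the fact that a vertex lies in at most $(e\Delta)^j$ connected sets of size $j$, and that these can be listed in time $e^{O(j)}$ times a polynomial in $n$, see \cite{PR}. From now on $C$ denotes a constant that depends only on $\Delta$, unless otherwise stated, and may change from line to line.

\begin{Prop}\label{P:interpolate}
Suppose that to each $W\subseteq V$ is associated a rational polynomial $Q_W$ of degree at most $\Delta n$, with $Q_W(0)=1$, such that:
\begin{enumerate}
\item[(i)] $Q_W$ is the product of the polynomials of the components of $G[W]$.
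\item[(ii)] The coefficient of $z^k$ in $Q_W$ is a polynomial of degree at most $(\Delta+1)k$ in the variables $s_u=1_{u\in W}$.
\item[(iii)] $Q_W$ can be computed in time $C^{|W|}$ times a polynomial in the input size.
\item[(iv)] $Q_V$ has no zeros within a distance $\delta(\Delta)>0$ of $[0,1]$.
\end{enumerate}
Then there is an approximation scheme for $Q_V(1)$.
\end{Prop}

\begin{proof}
In formal power series, $\log Q_V=\sum_{U\subseteq V}c_U$, where
$$c_U=\sum_{W\subseteq U}(-1)^{|U\setminus W|}\log Q_W.$$
By (i), $c_U=0$ unless $G[U]$ is connected. Property (ii) passes from $Q_W$ to $\log Q_W$, so the coefficient of $z^k$ in $c_U$ vanishes when $|U|>(\Delta+1)k$. By (iii), we can therefore compute the first $m$ coefficients of $\log Q_V$ in time $C^m$ times a polynomial in the input size.

By \cite[Lemma 2.2.3]{B}, there are a number $\beta>1$ and a real polynomial $\Phi$, depending only on $\delta$, such that $\Phi(0)=0$, $\Phi(1)=1$, and $\Phi$ maps the disc $|z|\le\beta$ into the open $\delta$-neighborhood of $[0,1]$. After a small perturbation, $\Phi$ has rational coefficients.

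The polynomial $Q_V\circ\Phi$ has degree at most $Cn$ and no zeros in this disc. Factoring it, we see that the $k$th Taylor coefficient of its logarithm has modulus at most $Cn\beta^{-k}$. Hence the sum of the first $m=O(\log(n/\epsilon))$ coefficients is within $\epsilon/3$ of $\log Q_V(1)$. Since $\Phi(0)=0$, these coefficients are obtained by substitution from the first $m$ coefficients of $\log Q_V$.
\end{proof}

\subsection{Local minima}
It remains to identify the coefficients of $Z_z$. For $\theta=1$ the recursion below is essentially that of Steingr\'{\i}msson \cite{Ste}.

\begin{Thm}\label{T:volume}
For every $\Delta$ there is an approximation scheme for $\vol P_\theta(G)$, where the input is a graph $G$ of degree at most $\Delta$ and a rational $\theta\in[1/2,1]$. In particular there is one for $\vol P_1(G)$.
\end{Thm}

\begin{proof}
Let all caps be $\theta$, and put $Q_W(z)=2^{|W|}Z_z(G[W],b)$. Then $Q_V(1)=2^n\vol P_\theta(G)$. Property (i) is clear, and (iv) is Theorem~\ref{T:zeros}.

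Write $x_u=(1\pm\xi_u)/2$ with $0<\xi_u<1$, and let $\tau=2\theta-1$. Outside a null set, the point $x$ is feasible exactly when every vertex $u$ with a plus sign has $\xi_u<\tau$ and $\xi_u<\xi_w$ for all its neighbors $w$. Taking the $\xi_u$ independent and uniform, we get
$$Q_W(z)=E\prod_{u\in V}\Bigl(1+z\,s_u1_{\xi_u<\tau}\prod_{w\sim u}\bigl(1-s_w1_{\xi_w<\xi_u}\bigr)\Bigr).$$
This gives $Q_W(0)=1$ and (ii).

For (iii), let $Q_{W,j}$ be the average of $(1+z)^N$ over all orderings of $W$, where $N$ counts the vertices in the first $j$ positions that precede all their neighbors in $W$. Conditioning on the number of $\xi_u$ below $\tau$ gives
$$Q_W=\sum_j\binom{|W|}j\tau^j(1-\tau)^{|W|-j}\,Q_{W,j}.$$
Removing the last vertex of the ordering gives $Q_{\emptyset,j}=1$ and
$$Q_{W,j}=\frac1{|W|}\sum_{u\in W}\Bigl(1+z\cdot1\{u\text{ is isolated in }G[W],\ |W|\le j\}\Bigr)Q_{W-u,j}.$$
This recursion runs over the $2^{|W|}$ subsets of $W$. The polynomial $|W|!\,Q_{W,j}$ has integer coefficients bounded by $|W|!\,2^{|W|}$. Thus (iii) holds, and Proposition~\ref{P:interpolate} applies.
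\end{proof}

\section{Linear extensions}
For posets there is a new difficulty. Fixing two coordinates close to each other can leave an arbitrarily short interval to an element between them, and our influence bound deteriorates with the length of that interval. We therefore let the boundary of the ball $B$ move outward past such elements. This requires a rate of decay in addition to a bounded sum.

\subsection{Windows}
Neighborhoods and distances now refer to the comparability graph. We write $N[u]$ for the closed neighborhood of $u$, and $D=\Delta^2+1$, which bounds the size of a ball of radius $2$.

An \emph{instance} $I$ is a poset $(V,\prec)$ with nonempty \emph{windows} $(a_u,b_u)\subseteq(0,1)$, such that $a$ and $b$ are nondecreasing along $\prec$. Let $O(I)$ be the nonempty open polytope given by $a_u<x_u<b_u$, and $x_u<x_w$ for $u\prec w$. Let $E_I$ denote expectation under the uniform distribution on $O(I)$. Given the other coordinates, $x_u$ is uniform between
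$$\alpha_u=\max\Bigl(a_u,\max_{w\prec u}x_w\Bigr)\quad\text{and}\quad\beta_u=\min\Bigl(b_u,\min_{w\succ u}x_w\Bigr).$$
We can \emph{delete} a set of elements, which leaves the other windows unchanged. We can also \emph{fix} its coordinates, which shrinks the windows of its neighbors. Both operations produce instances.

\begin{Prop}\label{P:convex}
Let $d=b_u-a_u$ and $0<s<1$. Conditionally on the coordinates outside $N[u]$, the probability that $\beta_u-\alpha_u<sd$ is at most $(\Delta+1)s$. Moreover,
$$E_{I-u}(\beta_u-\alpha_u)_+\ge(d/2)(d/4)^\Delta.$$
\end{Prop}

\begin{proof}
The conditional law is uniform on a convex body $A$ of dimension at most $\Delta+1$. Its closure contains a point $x^*$ with $x^*_w=a_w$ for $w\prec u$ and $x^*_w=b_w$ for $w\succ u$. Indeed, an element outside $N[u]$ can only lie above an element of the first kind, or below one of the second kind.

The function $\beta_u-\alpha_u$ is concave, is nonnegative on $A$, and equals $d$ at $x^*$. It is therefore at least $sd$ on $x^*+(1-s)(A-x^*)$, which has relative volume at least $(1-s)^{\Delta+1}$. This proves the first claim.

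For $I-u$ the corresponding body has dimension at most $\Delta$, and the function is at least $-1$ on it. It is then at least $d/2$ on $x^*+(d/4)(A-x^*)$, which proves the second claim.
\end{proof}

\subsection{Sweeps}
As in Section~\ref{S:telescope}, resampling passes the gradient on to neighbors without increasing its total, and there is a loss at the ends of the windows. By resampling from the bottom of the poset upward, we can make every element feel this loss.

\begin{Prop}\label{P:decay}
For every $\sigma>0$ there are $C_\sigma$ and $\gamma>0$, depending only on $\Delta$ and $\sigma$, with the following property. Suppose that $b_v-a_v\ge\sigma$, and that $\psi$ is a bounded measurable function on $O(I-v)$ that depends only on the coordinates at distance at least $r$ from $v$. Then
$$|E_I\psi-E_{I-v}\psi|\le C_\sigma e^{-\gamma r}\max_w\osc_w\psi.$$
\end{Prop}

\begin{proof}
We work in $I-v$, but measure distances in $I$. Let $f=(\beta_v-\alpha_v)_+$. The left hand side equals $|E[(f-Ef)\psi]|/Ef$, and $Ef$ is bounded below by Proposition~\ref{P:convex}.

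Divide the elements into $\Delta+1$ levels according to the longest chain below them. Each level is an antichain, so its coordinates are conditionally independent given the rest. Put $g_0=f$, and obtain $g_j$ from $g_{j-1}$ by averaging over one level, taking the levels cyclically from the top down.

Then $g_j(x)$ is the expected value of $f$ after a sequence of updates
$$x_u\leftarrow(1-U)\alpha_u+U\beta_u,$$
started at $x$, each with a fresh uniform variable $U$. The updates are made in the opposite order to the averaging. They consist of a partial upward sweep through the levels, followed by $k=\lfloor j/(\Delta+1)\rfloor$ complete upward sweeps.

Fix a set $S$ of elements. Start from $L_u=1_{u\in S}$, and accompany each update by
$$L_u\leftarrow(1-U)\max_{w\prec u}L_w+U\max_{w\succ u}L_w,$$
where an empty maximum is $0$. If the starting point is moved by at most $s$ in each coordinate of $S$, then $x_u$ always moves by at most $sL_u$. Hence, almost everywhere,
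\begin{equation}\label{gradient}
\sum_{w\in S}|\partial_wg_j|\le2\sum_{u\sim v}EL_u,
\end{equation}
where $L_u$ is the final value.

Consider a complete sweep, in which the variable $U_w$ is used at $w$. Let $\Lambda_u$ be the maximum of the old values of $L$ within distance $2$ of $u$. For $w\preceq u$, the elements above $w$ are within distance $2$ of $u$, and they still have their old values when $w$ is updated. Induction upward through the elements $w\preceq u$ shows that the new value at $u$ is at most
$$(1-Y_u)\Lambda_u,\qquad\text{where }Y_u=\prod_{w\preceq u}(1-U_w).$$
For a partial sweep, the same induction gives the bound $\Lambda_u$.

The variable $Y_u$ is a product of at most $\Delta+1$ independent uniforms, and it is independent of the old values. Choose $p\ge1$, depending only on $\Delta$, so that $E(1-Y_u)^p\le1/(8D)$. Then the new value of $EL_u^p$ is at most $1/(8D)$ times the sum of the old values of $EL_w^p$ within distance $2$. By induction on $k$,
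$$EL_u^p\le4\cdot2^{-k-\dist(u,S)}.$$

Taking $S$ to be the whole poset, \eqref{gradient} shows that $g_j\to Ef$ uniformly. Now let $S$ be the set of elements at distance at least $r$ from $v$. We telescope as in Theorem~\ref{T:influence}, treating the elements of each level one at a time. We have $E|g-E_wg|\le E|\partial_wg|$, and $\partial_w$ commutes with averaging over other elements of the same level. Therefore
$$|E[(f-Ef)\psi]|\le\max_w\osc_w\psi\cdot\sum_{j\ge0}E\sum_{w\in S}|\partial_wg_j|\le C2^{-r/p}\max_w\osc_w\psi.\qedhere$$
\end{proof}

\subsection{A random boundary}
\begin{Prop}\label{P:phase}
For every $\sigma\in(0,1]$ there is a $\delta>0$, depending only on $\Delta$ and $\sigma$, with the following property. Suppose that all windows of $I$ have length at least $\sigma$, and that $\omega:(0,1)\to\mathbb C$ satisfies $|\omega|\le1$ and $\int_0^1|\omega-1|\le\delta$. Then
$$R(I):=E_I\prod_u\omega(x_u)\ne0.$$
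\end{Prop}

\begin{proof}
Choose $c\in(0,1)$ so that $e^2\Delta((\Delta+1)c)^{1/D}\le1$. Call an instance \emph{wide} if
$$b_u-a_u\ge\sigma c^{\Delta-\deg u}\quad\text{for all }u.$$
Deletion preserves this property. We shall choose a large $r$, then a small $\eta$, and then a small $\delta$. We show by induction on the number of elements that for every wide $I$, the number $R(I)$ is nonzero and $\eta$-close to $R(I-v)$ for all $v$.

The induction hypothesis has the following consequence. If two smaller wide instances, both carried by subposets of $I$, have the same elements and windows outside a set $X$, then their values of $R$ are $2\eta|X|$-close. To see this, delete $X$ from both.

\emph{The boundary.} Let $B$ be the ball of radius $r$ around $v$, so that $|B|\le M=\Delta^{r+1}$. Given $x$, start from $T=B$. As long as fixing the coordinates in $T$ leaves some $u\notin T$ a window shorter than $c(b_u-a_u)$, add $u$ to $T$. Windows only shrink as $T$ grows, so the final set does not depend on the order of the additions. The event $T=T_0$ is determined by the coordinates in $T_0$.

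Let $I_x$ be the instance obtained by fixing the coordinates in $T$. It is wide, since an element whose window has shrunk has also lost a neighbor. Put $\psi(x)=R(I_x)/R(I-B)$. Conditioning on $T$ and its coordinates gives
\begin{equation}\label{stopping}
\frac{R(I)}{R(I-B)}=E_I\Bigl[\psi\prod_{u\in T}\omega(x_u)\Bigr].
\end{equation}
Neither $T$ nor $\psi$ depends on $x_v$. The same formula therefore holds for $I-v$, with the product taken over $T-v$. The estimates below hold under both $E_I$ and $E_{I-v}$.

Call $u\notin B$ \emph{squeezed} if $\beta_u-\alpha_u<c(b_u-a_u)$, and call a component of the set of squeezed elements a \emph{cluster}. Every element added to $T$ is squeezed. The additions therefore take place separately in each of the clusters adjacent to $B$. Let $\kappa$ be the largest size of such a cluster, or $0$ if there is none.

Among any $j$ elements there are at least $j/D$ whose closed neighborhoods are disjoint. By Proposition~\ref{P:convex}, $j$ given elements are all squeezed with probability at most $((\Delta+1)c)^{j/D}$. Counting connected sets that contain a neighbor of $B$, we get
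\begin{equation}\label{tail}
\Pr(\kappa\ge j)\le\Delta Me^{-j}.
\end{equation}
The instances $I_x$ and $I-B$ agree outside the closed neighborhood of $T$, and $|T|\le M(1+\Delta\kappa)$. Hence $\psi$ is $CM\eta(1+\kappa)$-close to $1$. For $\eta$ small in terms of $M$, this implies
\begin{equation}\label{psi}
|\psi|\le e^{(1+\kappa)/4}\quad\text{and}\quad|\psi-1|\le CM\eta\,e^{\kappa/2}.
\end{equation}
By \eqref{tail}, we can also arrange that $E|\psi-1|\le1/8$.

\emph{The main term.} Let $k=r^2$. Let $\tilde T$ consist of $B$ together with the part of $T$ that lies in clusters of size at most $k$. Form $\tilde I_x$ by fixing the coordinates in $\tilde T$, and then deleting every element whose window is left shorter than $c(b_u-a_u)$. This instance is wide. Put $\tilde\psi(x)=R(\tilde I_x)/R(I-B)$.

Then $\tilde\psi$ also satisfies \eqref{psi}, and $\tilde\psi=\psi$ when $\kappa\le k$. By \eqref{tail},
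$$E|\psi-\tilde\psi|\le CM^2\eta\,e^{-k/2}.$$
Since $|\tilde T|\le M(1+\Delta k)$, we have $|\tilde\psi|\le2$ for small $\eta$. Moreover, $\tilde\psi$ depends only on the coordinates at distance at least $r$ from $v$.

Suppose that one coordinate $x_w$ is changed. A cluster that avoids the ball of radius $2$ around $w$ remains a cluster, and keeps its intersection with $T$. Thus $\tilde T$ changes in at most $2Dk$ elements, and $\tilde I_x$ changes in at most $(\Delta+1)(2Dk+1)$ elements. It follows that $\osc_w\tilde\psi\le Ck\eta$ for small $\eta$. Proposition~\ref{P:decay}, applied with $\sigma c^\Delta$ in place of $\sigma$, gives
$$|E_I\psi-E_{I-v}\psi|\le C'\eta\bigl(r^2e^{-\gamma r}+\Delta^{2r+2}e^{-r^2/2}\bigr).$$
Here $C'$ and $\gamma$ depend only on $\Delta$ and $\sigma$. We choose $r$ so that the right hand side is at most $\eta/8$, and then choose $\eta$ small enough for the estimates above.

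\emph{The weights.} By Proposition~\ref{P:convex}, for every $s\in(0,1)$,
$$E|\omega(x_u)-1|\le2(\Delta+1)s+\frac{\delta}{s\sigma c^\Delta}.$$
This expectation therefore tends to $0$ uniformly as $\delta\to0$. The set $T$ lies within distance $r+\kappa$ of $v$. By \eqref{tail}, the product in \eqref{stopping} then tends to $1$ in $L^2$, uniformly over wide instances. By \eqref{tail} and \eqref{psi}, $E|\psi|^2\le CM$.

By the Cauchy--Schwarz inequality, we can choose $\delta$ so that $R(I)/R(I-B)$ is within $\eta/16$ of $E_I\psi$, and $R(I-v)/R(I-B)$ is within $\eta/16$ of $E_{I-v}\psi$. These two ratios have modulus at least $3/4$ and differ by at most $\eta/4$. Hence they are $\eta$-close, which completes the induction.
\end{proof}

\subsection{The number of extensions}
\begin{Thm}\label{T:linext}
For every $\Delta$ there is an approximation scheme for the number of linear extensions of a poset of degree at most $\Delta$.
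\end{Thm}

\begin{proof}
Let $h(u)\in\{0,\dots,\Delta\}$ be the size of the longest chain strictly above $u$ in $P$. Then $u\prec w$ implies $h(u)>h(w)$. For $0<t\le1$, let the $x_u$ be independent and uniform on $(0,t^{h(u)})$. Let $Q_W(t)$ be the probability that they respect the order on $W$. Then $Q_V(1)=e(P)/n!$, and property (i) of Proposition~\ref{P:interpolate} holds.

\emph{The polynomial.} Cut $(0,1)$ at the points $t,t^2,\dots,t^\Delta$. Numbered from the top, the pieces have lengths $\lambda_j(t)=t^j-t^{j+1}$ for $0\le j<\Delta$, and $\lambda_\Delta(t)=t^\Delta$. Conditioning on the piece $j(u)\ge h(u)$ that contains $x_u$, we obtain
\begin{equation}\label{pieces}
Q_W(z)=\sum_{j\ge h}p_W(j)\prod_{u\in W}\frac{\lambda_{j(u)}(z)}{z^{h(u)}},
\end{equation}
where the sum is over maps $j:W\to\{0,\dots,\Delta\}$. Here $p_W(j)=0$ unless $j$ is nonincreasing along $\prec$. Otherwise $p_W(j)$ is the product of $e(P[X])/|X|!$ over the level sets $X$ of $j$.

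Formula \eqref{pieces} defines a polynomial of degree at most $\Delta n$, with $Q_W(0)=1$. All the numbers $e(P[X])$ for $X\subseteq W$ are found by the recursion that removes a maximal element. This proves (iii).

\emph{Near $z=0$.} We regard \eqref{pieces} as an integral against a product of complex measures of mass $1$, in which each element chooses a piece and a uniform position in that piece. Call $u$ \emph{displaced} if $j(u)>h(u)$. For $|z|\le1/4$, each measure has total variation at most $2$, of which at most $2|z|$ comes from displaced positions.

Expand the integrand $\prod_{u\prec w}(1-1_{x_u>x_w})$, and group the chosen pairs into connected components. This gives
\begin{equation}\label{polymer}
Q_W(z)=\sum_{\{X_1,\dots,X_m\}}\ \prod_i\varphi(X_i),
\end{equation}
where the sum is over families of disjoint connected subsets of $W$, each of size at least $2$. The polynomials $\varphi(X)$ do not depend on $W$.

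A pair $u\prec w$ can be violated only if $w$ is displaced. A contribution to $\varphi(X)$ therefore has at least $|X|/(\Delta+1)$ displaced elements. Summing over the set of pairs and the set of displaced elements, we get
$$|\varphi(X)|\le2^{(\Delta+2)|X|}\,|z|^{|X|/(\Delta+1)}.$$
In particular $\varphi(X)$ vanishes at $0$ to order at least $|X|/(\Delta+1)$, and \eqref{polymer} gives (ii).

By the theorem of Koteck\'y and Preiss \cite{KP}, a sum of the form \eqref{polymer} is nonzero if $\sum_{X\ni u}|\varphi(X)|e^{|X|}\le1$ for every $u$. By the bound on $\varphi$, this holds for $|z|\le2t_0$, where $t_0>0$ depends only on $\Delta$.

\emph{The rest of the interval.} Let $z$ be close to some $t\in[t_0,1]$, and put $\Lambda=\sum_j|\lambda_j(z)|\ge1$. Divide $(0,1)$ into pieces of lengths $|\lambda_j(z)|/\Lambda$, again numbered from the top. Let $\omega=\lambda_j(z)/|\lambda_j(z)|$ on the $j$th piece, if that piece is nonempty. Let $I$ be the instance in which the window of $u$ is made up of the pieces $j\ge h(u)$. By \eqref{pieces},
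$$z^{\sum_uh(u)}\,Q_V(z)=\Lambda^n\vol O(I)\cdot E_I\prod_u\omega(x_u).$$
If $|z-t|$ is small in terms of $\Delta$, every window has length at least $\sigma=(t_0/2)^\Delta/2$. Since $\lambda_j(t)\ge0$, we also have
$$\int_0^1|\omega-1|\le\sum_j\bigl|\lambda_j(z)-|\lambda_j(z)|\bigr|\le2\sum_j|\lambda_j(z)-\lambda_j(t)|\le C|z-t|.$$
By Proposition~\ref{P:phase}, $Q_V$ has no zeros in a neighborhood of $[t_0,1]$ that depends only on $\Delta$. This proves (iv), and Proposition~\ref{P:interpolate} gives the theorem.
\end{proof}

\end{document}
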